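# A pigeonhole proof of the Duursma–Park coset bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coset bound for divisors of Duursma and Park contains the order bounds of Feng–Rao and Beelen and the floor bound for algebraic geometric codes. Its known proofs are dimension counts in Riemann–Roch spaces. We prove it by the pigeonhole principle, without computing any dimension. The only calculation is to subtract a constant from one function. The same argument proves the extension of Duursma and Kirov.

## 1. The theorem

Let $X$ be a smooth, projective, absolutely irreducible curve over a field $k$. For a divisor $B$, let $L(B)$ consist of $0$ and the functions $f$ with $B+(f)\ge 0$. We say that $B$ *avoids* a point if that point is not in its support. For a closed point $P$, put
$$\Gamma_P=\{B : L(B)\ne L(B-P)\}.$$
Thus $B\in\Gamma_P$ if and only if $B$ is linearly equivalent to an effective divisor that avoids $P$. In particular, $\Gamma_P$ is closed under addition and under linear equivalence.

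**Theorem** (Duursma–Park [1, Theorem 5.3]). *Let $C,A_1,\dots,A_w$ be divisors such that*
$$A_i\in\Gamma_P,\quad A_i-C\notin\Gamma_P\quad(1\le i\le w),\qquad A_{i+1}\ge A_i+P\quad(1\le i<w).$$
*Let $S=\{P\}\cup\operatorname{supp}(A_w-A_1)$. If $A-C\in\Gamma_P$, and $A\in\Gamma_R$ for every $R\in S$, then $\deg A\ge w$.*

In the notation of [1], this is the inequality $\gamma_P(C;A_w-A_1)\ge w$. It applies in particular to every effective $A$ with $A,\,A-C\in\Gamma_P$ whose support is disjoint from $A_w-A_1$. The field is arbitrary, and no point is assumed to be rational.

### Previous proofs

The known proofs rest on the fact that vanishing on an effective divisor $A$ imposes at most $\deg A$ linear conditions:
$$\dim L(B)/L(B-A)\le\deg A.\tag{$*$}$$

Duursma and Park [1] move the chain away from $A$ and choose $w$ functions and $w$ differentials. If $\deg A<w$, some linear combination of the functions vanishes on $A$. They multiply it by the differential that matches its leading term and apply Riemann–Roch duality.

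The simplest earlier proof I know is that of Duursma and Kirov [2, §4], which needs no differentials. They first observe that $A_i-A\notin\Gamma_P$. They translate this into a jump of the function $B\mapsto\dim L(B)-\dim L(B-A)$ between $A_i-P$ and $A_i$. They then show that the natural maps
$$L(A_{i-1})/L(A_{i-1}-A)\longrightarrow L(A_i-P)/L(A_i-P-A)$$
are injective, add up the jumps, and apply $(*)$. Duursma, Kirov and Park [3] develop such dimension counts into a unified treatment of floor and order bounds.

### What is new

Only the proof is new. It assigns to each $A_i$ its own point of $A$, the points being counted with multiplicity. It does not use $(*)$, linear systems of equations, quotient spaces, differentials or Riemann–Roch. It quotes no result of [1], [2] or [3].

## 2. The proof

We may assume that $A=Q_1+\dots+Q_d$, where the $Q_t$ are rational points outside $S$, not necessarily distinct. In the application to codes, $A$ is the support of a codeword and already has this form. The routine reduction for general $A$ is given after the argument.

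**Subtract $Q_1,\dots,Q_d$, one at a time, from each of $A_1,\dots,A_w$.**

*Each of the $w$ divisors leaves $\Gamma_P$ at some step.* Indeed, $A_i$ starts in $\Gamma_P$. It ends outside, because $A_i-A\in\Gamma_P$ would give $A_i-C=(A_i-A)+(A-C)\in\Gamma_P$.

*No two leave at the same step.* Suppose that two of the current divisors, $B<B'$, both leave $\Gamma_P$ when $Q$ is subtracted. Their difference has not changed, so $P\le B'-B\le A_w-A_1$, and $B'-B$ avoids $Q$. Add the same principal divisor to both so that $B$ is effective and avoids $P$. Then $B$ also avoids $Q$, since otherwise $B-Q\in\Gamma_P$. Hence $B'$ avoids $Q$, and $B'\ge P$.

Take $g\in L(B')\setminus L(B'-P)$. It is regular at $Q$, and the constants lie in $L(B'-P)$. Therefore
$$g-g(Q)\ \in\ L(B'-Q)\setminus L(B'-Q-P).$$
So $B'-Q\in\Gamma_P$, a contradiction.

There are $d$ steps, so $w\le d=\deg A$. ∎

**The reduction.** Pass to an algebraic closure $\bar k$. This preserves degrees and replaces each $L(B)$ by its $\bar k$-span [4, Proposition III.9.3]. So for any point $\bar R$ above a closed point $R$, we have $B\in\Gamma_R$ if and only if $B\in\Gamma_{\bar R}$. The hypotheses therefore hold over $\bar k$, with $P$ replaced by a point above it, and all points are now rational.

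Since $\bar k$ is infinite, $L(A)$ is not the union of its finitely many proper subspaces $L(A-R)$, $R\in S$. Choose $f\in L(A)$ outside all of them, and replace $A$ by the equivalent divisor $A+(f)$, which is effective and avoids $S$. ∎

## 3. Remarks

**The Duursma–Kirov extension.** The main theorem of [2] lets the point vary along the chain. Suppose that
$$A_i\in\Gamma_{P_i},\quad A_i-C\notin\Gamma_{P_i},\quad A-C\in\Gamma_{P_i}\quad(1\le i\le w),\qquad A_i\ge A_{i-1}+P_i\quad(1<i\le w),$$
and that $A\in\Gamma_R$ for every $R$ in $S=\{P_1,\dots,P_w\}\cup\operatorname{supp}(A_w-A_1)$. Then again $\deg A\ge w$.

The proof is the same, except that we record when the $i$-th divisor leaves $\Gamma_{P_i}$. If $B$ and $B'$ come from indices $i<j$, make $B$ effective and avoiding $P_i$. As before, $B'$ avoids $Q$, and now $B'\ge P_j$. For $g\in L(B')\setminus L(B'-P_j)$, the function $g-g(Q)$ shows that $B'-Q\in\Gamma_{P_j}$.

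**The role of the reduction.** The reduction splits $A$ into rational points, which a dimension count does not require. It also supplies an effective representative that avoids $S$. The proofs in [1] and [2] start from such a representative, so they too need a step of this kind to cover all the classes in the theorem. Over a finite field the representative need not exist: take the class of degree one on $\mathbb P^1$, and let $S$ be the set of all rational points.

**The support hypothesis.** The words "support disjoint from $A_w-A_1$" in [1] must refer to an effective divisor, or to the base point condition that defines $\gamma_P(C;S)$. The theorem above covers both readings.

For arbitrary representatives the statement would be false. On an elliptic curve with distinct rational points $P$ and $Q$, take $C=Q$, $A_1=0$ and $A_2=P+Q$. Every $A\sim Q$ satisfies $A,\,A-C\in\Gamma_P$ and has degree $1<2$, and a non-effective such $A$ can avoid both $P$ and $Q$.

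**Sources of the ideas.** The observation that $A_i-A\notin\Gamma_P$ appears in [1, Lemma 5.6] and is the first step in [2]. Removing one point at a time is also how $(*)$ is usually proved. Here the removal is applied directly to the chain, which makes both $(*)$ and the comparison of dimensions unnecessary.

The divisors that leave $\Gamma_P$ when $Q$ is subtracted are the *discrepancies* of [1, §8], which are related to Kim's pairing of gaps at two points [5]. In [1] they are introduced after the theorem, as a tool for computing examples. The step $g\mapsto g-g(Q)$ is the simplest case of the elimination used in point-by-point interpolation, as in Kötter's algorithm [6].
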